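\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\IM}{\mathop{\rm Im}}
\newcommand{\RE}{\mathop{\rm Re}}
\newcommand{\cN}{\mathcal{N}}
\begin{document}
\title{Phonon drag, coupled plasmon-phonon modes, and exact results for the mobility in n-type GaAs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper treats analytically the mobility of a doped polar semiconductor with electron-electron and electron-LO phonon scattering dynamically screened in the random-phase approximation (RPA). The plasmon-pole approximation is not made. The phonons are not held in equilibrium, but relax at an anharmonic rate $\gamma$. Two results are proved for the linearized Boltzmann equation with a parabolic band. The first is an explicit lower bound on the mobility, valid for every density, temperature, polar coupling, and $\gamma$. The second is the asymptotic solution for small $\gamma$, uniform in the polar coupling. When Landau damping of the phonons dominates, the inverse mobility is proportional to $\gamma Y^{5/2}$ with $Y\sim\ln(1/\gamma)$. The coefficient is found exactly, the relative error is of order $Y^{-2}$, and the lower bound is attained. The Hall and drift mobilities coincide in the same limit at any fixed nonzero $\omega_c\tau$. For GaAs at 77 K, with the measured phonon lifetime and a deformation potential of 12 eV, the bound shows that inelastic scattering is weaker than acoustic phonon scattering at four densities spanning $10^{17}$ to $10^{18}\,{\rm cm}^{-3}$. The model with equilibrium hybrid modes gives the opposite ordering at moderate doping.
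\end{abstract}
\maketitle

\section{Introduction}

The mobility of a pure polar semiconductor can be calculated by scattering independent electrons from equilibrium phonons \cite{RODE}. Doping complicates this picture. The carriers collide with one another, screen the longitudinal optical (LO) phonons dynamically, and hybridize with them. They also reabsorb phonons before the lattice can dispose of the momentum that the phonons carry.

Sanborn derived collision terms for the coupled system from the total RPA dielectric function \cite{DERIV} and solved the Boltzmann equation numerically for n-type GaAs \cite{SANBORN}. With impurities removed, that calculation gave inelastic scattering as the strongest mechanism at 77 K and moderate doping. It used equilibrium phonons and a plasmon-pole phonon self-energy, and it left Landau damping of the hybrid modes and the Hall mobility for later study.

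Subsequent work has also been numerical. Hauber and Fahy \cite{HF} included Landau damping and anharmonic decay by iterating coupled Boltzmann equations for the carriers and the collective modes, and found that the decay significantly affects the mobility. Protik and Broido \cite{PB} obtained a large phonon drag gain in the mobility of GaAs, using static screening and no electron-electron collisions. They questioned the use of a Boltzmann equation for broad excitations, and described a feasible and rigorous treatment of drag with dynamic screening as an open problem. Macheda and Sohier \cite{MS} extended the method of reference \cite{HF} to two-dimensional materials, with a model for the phonon content of each excitation. The dynamically screened interaction itself is now available from first principles \cite{LIHM}. To my knowledge, neither a controlled analytic solution of the dynamically screened transport problem nor an explicit bound on its mobility has been given.

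The present paper supplies both for a bulk semiconductor. As in reference \cite{SANBORN}, the band is isotropic and parabolic, scattering is treated in the Born approximation and the RPA, and exchange and Umklapp processes are omitted from electron collisions. The optical phonon is dispersionless. It decays at a constant rate $\gamma$ into other lattice modes, which remain in equilibrium. Within this model every result below is an inequality or a proved limit. The numbers quoted for GaAs are hand evaluations of the inequalities.

Section II sets up the collision terms. Section III describes the variational method and the two estimates on which it rests. Section IV gives the bound, the weak damping solution, the Hall mobility, and the application to GaAs. The longer derivations are in the appendices.

\section{Dissipation in a multicomponent system}

Let $v_q^\infty=4\pi e^2/\epsilon_\infty q^2$, and let $\epsilon(q,\omega)=1-v_q^\infty P(q,\omega)$ be the electronic RPA dielectric function at temperature $T$. The total dielectric function is
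\begin{equation}
\epsilon_T=\epsilon_\infty(\epsilon+\chi),\qquad
\chi(\omega)=\frac{\Delta\,\omega_{LO}^2}{\omega_{TO}^2-\omega^2-i\gamma\omega},
\end{equation}
where $\Delta=1-\epsilon_\infty/\epsilon_0=1-\omega_{TO}^2/\omega_{LO}^2$ measures the polar coupling.

In the RPA an electron scatters from the potential of two independent sources, each screened by $\epsilon_T$. One is the density fluctuation of free electrons with the actual nonequilibrium distribution. It gives the usual two-body collision term with matrix element $v_q^\infty/(\epsilon+\chi)$ \cite{WP}. The other is the random force exerted on the optical mode by its decay products. These are in equilibrium, so the fluctuation-dissipation theorem fixes the corresponding transition rate,
\begin{equation}
W^{lat}({\bf k},{\bf p})=\frac{2v_q^\infty}{\Omega\hbar}\,[N^0(\omega)+1]\,\frac{\IM\chi}{|\epsilon+\chi|^2}.\label{WLAT}
\end{equation}
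Here $q=|{\bf k}-{\bf p}|$, $\hbar\omega=E_k-E_p$, $\Omega$ is the volume, and $N^0$ is the Bose function. Both collision terms obey detailed balance, so only the equilibrium $\epsilon$ survives linearization \cite{DERIV}. No distribution function for the hybrid modes is needed. The use of a damped $\epsilon_T$ for both scattering and decay follows reference \cite{HF}, and no novelty is claimed for the collision terms.

Define the phonon propagator, its Landau damping rate, and its spectral density by
\begin{gather}
D^{-1}=\omega_{TO}^2+\Delta\,\omega_{LO}^2/\epsilon-\omega^2-i\gamma\omega,\qquad
\Gamma(q,\omega)=\frac{\Delta\,\omega_{LO}^2}{\omega}\IM\frac{-1}{\epsilon},\\
A(q,\omega)=\frac{2\omega}{\pi}\IM D=\frac{2}{\pi}\,\omega^2(\gamma+\Gamma)|D|^2 .
\end{gather}
Since $\epsilon+\chi=\epsilon\chi/(\Delta\,\omega_{LO}^2D)$ and $\IM\chi=\gamma\omega|\chi|^2/(\Delta\,\omega_{LO}^2)$, we have
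\begin{equation}
\frac{\IM\chi}{|\epsilon+\chi|^2}=\frac{\Delta\,\omega_{LO}^2\IM D}{|\epsilon|^2}\,\frac{\gamma}{\gamma+\Gamma},\qquad
\frac{2}{\pi}\,\frac{\IM\chi\,\IM\epsilon}{|\epsilon+\chi|^2}=A\,\frac{\gamma\Gamma}{\gamma+\Gamma}.\label{IDENT}
\end{equation}
The electron-phonon rate of reference \cite{SANBORN} follows from (\ref{WLAT}) if $\gamma/(\gamma+\Gamma)$ is replaced by unity and $D$ by its plasmon-pole form. The factor $\gamma/(\gamma+\Gamma)$ is the probability that an excitation decays into the lattice. The other excitations are reabsorbed by electrons. They belong to the two-body term, which conserves momentum.

\section{Analytical method}

Write $f=f^0+f^0(1-f^0)\phi$, and write the linearized collision term as $-f^0(1-f^0){\cal C}\phi$. The operator ${\cal C}$ is self-adjoint and nonnegative in the scalar product
\[
(\phi,\phi')=2\int\frac{d^3k}{(2\pi)^3}\,f^0(1-f^0)\,\phi\,\phi' .
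\]
The drift mobility is $\mu=e\tau/m^*$, with $\tau=(k_z,{\cal C}^{-1}k_z)/(k_z,k_z)$. In terms of $Q[\phi]=(\phi,{\cal C}\phi)$, Kohler's principle \cite{KOHLER} reads
\begin{equation}
\frac1\tau=\inf_{(h,k_z)=0}\frac{Q[k_z+h]}{(k_z,k_z)}.\label{KOH}
\end{equation}
By isotropy it is enough to consider $h=k_z\,u(E_k)$ with $(h,h)$ finite.

Group the transitions ${\bf k}\to{\bf k}+{\bf q}$ according to ${\bf q}$ and the absorbed energy $\hbar\omega>0$. Let $\langle\cdots\rangle$ be the average over such a group with weight $f^0_{\bf k}-f^0_{{\bf k}+{\bf q}}$. The total weight per unit volume and energy is $\IM\epsilon/\pi v_q^\infty$. Put $[\phi]=\phi({\bf k}+{\bf q})-\phi({\bf k})$ and $\cN=N^0(N^0+1)$. The identity $f^0_{\bf k}(1-f^0_{{\bf k}+{\bf q}})=(N^0+1)(f^0_{\bf k}-f^0_{{\bf k}+{\bf q}})$ then gives $Q=Q_{lat}+Q_{ee}$, with
\begin{align}
Q_{lat}[\phi]&=\int\frac{d^3q}{(2\pi)^3}\int_0^\infty\frac{2\,d\omega}{\pi}\,\cN\,
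\frac{\IM\chi\,\IM\epsilon}{|\epsilon+\chi|^2}\,\langle[\phi]^2\rangle,\label{QLAT}\\
Q_{ee}[\phi]&=\int\frac{d^3q}{(2\pi)^3}\int_0^\infty\frac{2\,d\omega}{\pi}\,\cN\,
\frac{(\IM\epsilon)^2}{|\epsilon+\chi|^2}\,\Bigl(\langle[\phi]^2\rangle-\langle[\phi]\rangle^2\Bigr).\label{QEE}
\end{align}
A variance appears in (\ref{QEE}) because a two-body collision combines one transition with the reverse of an independent transition from the same group.

The following notation is used throughout:
\begin{gather*}
k_T=\frac{\sqrt{2m^*k_BT}}{\hbar},\quad y=\frac{q^2}{4k_T^2},\quad z=\frac{\hbar\omega_{LO}}{k_BT},\quad
a_B=\frac{\epsilon_\infty\hbar^2}{m^*e^2},\quad \omega_p^2=\frac{4\pi ne^2}{\epsilon_\infty m^*},\\
N_c=\frac{k_T^3}{4\pi^{3/2}},\qquad
K=\frac{64}{3\sqrt\pi}\,\frac{N_c}{n}\,\cN_{LO},\qquad
\Gamma_0=\frac{\Delta\,\omega_{LO}\,e^{\eta}\sinh(z/2)}{4a_Bk_T}.
\end{gather*}
Here $\cN_{LO}=\cN(\omega_{LO})$, and $\eta k_BT$ is the chemical potential.

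The choice $h=0$ in (\ref{KOH}) is a drifted Fermi distribution. Using $Q_{ee}[k_z]=0$, $(k_z,k_z)=nk_T^2/2$, and (\ref{IDENT}),
\begin{equation}
\frac1\tau\le\frac1{\tau_0}=\frac{K}{\cN_{LO}}\int_0^\infty dy\,y^{3/2}I(q),\qquad
I(q)=\int_0^\infty d\omega\,A\,\cN\,\frac{\gamma\Gamma}{\gamma+\Gamma}.\label{TAU0}
\end{equation}
Expressions of this type are familiar from force-balance theory \cite{LT} and Coulomb drag \cite{JS}. Two further estimates are needed to remove the frequency integral and to control the difference between $\tau$ and $\tau_0$.

The first concerns the hybrid spectrum. Put $s=(\hbar\omega/k_BT)^2$. Suppose that $G(0)=1$ and that $(s+4\pi^2)G(s)$ is completely monotone, meaning that it is positive and its successive derivatives alternate in sign. Appendix A shows that
\begin{equation}
\int_0^\infty d\omega\,A\,\frac{G(s)}{s}\le\frac{G(z^2)}{z^2}+\delta(y),\qquad
\delta(y)=\frac{\Delta\,\omega_p^2}{8\,\omega_{LO}^2\,y^2}+\frac{2\pi\gamma}{z^3\omega_{LO}}.\label{SPEC}
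\end{equation}
The first term is the value for a sharp, uncoupled phonon. The low-energy hybrid mode and the pair continuum are both accounted for by $\delta$.

The second concerns departures from the drifted distribution. Appendix B shows that for $(h,k_z)=0$,
\begin{equation}
Q_{ee}[h]\ge\kappa\,\|h\|^2,\qquad
\|h\|^2=\int d^3k\,\frac{e^{-k^2/k_T^2}\,h^2}{\max(1,k/k_T)},\label{COER}
\end{equation}
where $\kappa>0$ is independent of $\gamma$ and $\Delta$. Now let $Q'$ be the part of $Q_{lat}$ from any region of $(q,\omega)$, and suppose that its bilinear form obeys $Q'(k_z,h)^2\le M\|h\|^2$. Then $Q[k_z+h]\ge Q'[k_z]-2\sqrt M\|h\|+\kappa\|h\|^2$, so that
\begin{equation}
\frac{Q'[k_z]-M/\kappa}{(k_z,k_z)}\le\frac1\tau\le\frac1{\tau_0}.\label{TWO}
\end{equation}

\section{Results and discussion}

\subsection{Bound for arbitrary damping}

For any $t$, $\gamma\Gamma/(\gamma+\Gamma)\le t^2\gamma+(1-t)^2\Gamma$. Appendix A applies (\ref{SPEC}) to the two resulting terms of $I$ and obtains
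\begin{equation}
y^{3/2}\!\int d\omega\,A\,\cN\le\cN_{LO}\,U,\qquad
y^{3/2}\!\int d\omega\,A\,\cN\,\Gamma\le\gamma\,\cN_{LO}\,V,\label{UVB}
\end{equation}
where
\begin{align}
U(y)&=y^{3/2}\left[1+\delta(y)/\cN_{LO}\right],\label{U}\\
V(y)&=\frac{\Gamma_0}{\gamma}\,e^{-y}\,\frac{e^{-z^2/16y}+2z\sinh(z/2)\,\delta(y)}{(1-\theta y^{-3/2})^2},
\qquad\theta=\frac{\ln(1+e^\eta)}{3\pi a_Bk_T},\label{V}
\end{align}
and $V=\infty$ for $y^{3/2}\le\theta$. Choosing $t=V/(U+V)$ at each $q$ gives the first main result,
\begin{equation}
\frac{e}{m^*\mu}\le K\gamma\,S,\qquad S=\int_0^\infty dy\,\frac{UV}{U+V}.\label{BOUND}
\end{equation}

This holds for all $n$, $T$, $\gamma>0$, and $0<\Delta<1$, including the density at which the plasmon crosses the phonon. It contains only elementary functions. It is unchanged by any further collision term that conserves electron momentum.

\subsection{Weak anharmonic damping}

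Hold $n$, $T$, $m^*$, $\epsilon_\infty$, and $\omega_{LO}$ fixed, and let $\Gamma_q=\Gamma(q,\omega_{LO})$. Appendix C shows that the two sides of (\ref{TWO}) meet as $\gamma\to0$. The second main result is that
\begin{equation}
\frac{\tau}{\tau_0}\to1,\qquad\frac{\tau}{\tau_*}\to1,\qquad
\frac1{\tau_*}=K\int_0^\infty dy\,y^{3/2}\frac{\gamma\Gamma_q}{\gamma+\Gamma_q},\label{STAR}
\end{equation}
uniformly for $\gamma/\omega_{LO}\le\Delta<1$. Moreover, as $L=\ln(\Gamma_0/\gamma)\to\infty$,
\begin{equation}
\mu=\frac{15\sqrt\pi}{128}\,\frac{e}{m^*\gamma}\,\frac{n}{N_c}\,
\frac{1+O(L^{-2})}{\cN_{LO}\,Y^{5/2}},\qquad Y+\tfrac32\ln Y=L.\label{LAW}
\end{equation}
The same formula, with the same order of error, holds for $e\tau_0/m^*$, for $e\tau_*/m^*$, and for the bound (\ref{BOUND}). The bound is therefore asymptotically exact.

The form of $\tau_*$ could be guessed by assuming sharp phonons and a drifted distribution. The usual argument for such a distribution is that electron-electron collisions are much faster than phonon emission \cite{FP}. That assumption is not made here, and $\Delta$ need not be small. The phonons are dragged along with the electrons, so phonon exchange itself becomes a momentum-conserving process.

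Equation (\ref{LAW}) has a simple interpretation. Phonons with $q<2k_T\sqrt Y$ are reabsorbed before they decay. They share the electron drift velocity and lose their crystal momentum at the rate $\gamma$. That momentum is proportional to $\int q^4dq$, which gives the power $5/2$. The Fr\"ohlich coupling enters only through the logarithm, while screening and plasmon-phonon coupling affect only the error term. A calculation with equilibrium phonons gives a mobility independent of $\gamma$, so it fails by an unbounded factor in this limit.

Impurities and acoustic phonons, with an elastic momentum relaxation rate $1/\tau_{el}(k)$, add $(\phi,\phi/\tau_{el})$ to $Q$. Including this term in $Q'$ adds $(k_z,k_z/\tau_{el})/(k_z,k_z)$ to both bounds in (\ref{TWO}). By the Schwarz inequality, $M$ is replaced by at most $2M$ plus a constant times $(k_z,(1+k/k_T)k_z/\tau_{el}^2)$. The averaged elastic rate thus adds to the inelastic one, with an extra error of second order in $1/\tau_{el}$.

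\subsection{Hall vs drift mobility}

A classical magnetic field acts on functions $(k_x+ik_y)u(E)$ as multiplication by $\pm i\omega_c$. The complex resistivity is therefore $m^*/[ne^2g(i\omega_c)]$, where $g(\zeta)=(k_z,({\cal C}+\zeta)^{-1}k_z)/(k_z,k_z)$. By the spectral theorem $g$ is a Stieltjes function. Its reciprocal then has the form $a+b\zeta+\int d\sigma(\lambda)\,\zeta/(\zeta+\lambda)$, with $\sigma$ a positive measure on $\lambda>0$ (reference \cite{SSV}, Theorem 7.3). The limits $\zeta\to0$ and $\zeta\to\infty$ give $a=1/\tau$, $b=1$, and $\int d\sigma=1/\tau_0-1/\tau$. Setting $\zeta=i\omega_c$ and using $\lambda/(\lambda^2+\omega_c^2)\le1/2\omega_c$ gives
\begin{equation}
1\le\frac{\rho_{xx}(B)}{\rho_{xx}(0)}\le\frac{\tau}{\tau_0},\qquad
1\le nec\,|R_H(B)|\le1+\frac{\tau/\tau_0-1}{2\omega_c\tau}.
\end{equation}
These inequalities are general. Combined with (\ref{STAR}), they show that the relative magnetoresistance vanishes as $\gamma\to0$. They also show that the ratio of Hall to drift mobility tends to unity at any fixed $\omega_c\tau>0$. In the regime of (\ref{LAW}), both corrections are $O(L^{-2})$. The argument gives no upper bound on the Hall factor if $B\to0$ is taken first.

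\subsection{Inelastic vs acoustic phonon scattering}

Consider GaAs without impurities at 77 K. The values $m^*=0.07m_e$, $\hbar\omega_{LO}/k_B=419$ K, and $E_1=12$ eV are those of reference \cite{SANBORN}. The other constants are given the standard values \cite{RODE} $\epsilon_0=12.9$, $\epsilon_\infty=10.9$, $c_l=1.40\times10^{12}\,{\rm dyn/cm^2}$, and $P_{pe}=0.052$. The measured phonon lifetime is $7\pm1$ ps \cite{VDL}, and $1/\gamma=7$ ps is used. With $\nu=n/N_c$, these give $K=0.05260/\nu$, $\theta=0.1166\ln(1+e^\eta)$, and
\[
U=1.0232\,y^{3/2}+0.3715\,\nu\,y^{-1/2},\qquad
V=123.7\,e^{\eta-y}\,\frac{e^{-1.851/y}+0.1336\,\nu/y^2+0.0084}{(1-\theta y^{-3/2})^2}.
\]

The integral $S$ can be bounded by a short sum. Since $UV/(U+V)$ is concave and homogeneous, the interval $j<y<j+1$ contributes at most $U_jV_j/(U_j+V_j)$, where $U_j$ and $V_j$ are upper bounds on the integrals of $U$ and $V$ over it. The integral of $U$ is elementary. In $V_j$ the factor $e^{-y}$ is integrated exactly and the powers of $y$ are evaluated at $j$. The factor $e^{-1.851/y}$ is increasing and concave for $y\ge1$, so Jensen's inequality allows it to be evaluated at $j+\frac12$. For $y<1$ the integrand is bounded by $U$. For $y>\eta+6$ it is bounded by $V$, with $e^{-1.851/y}\le1$. At $\eta=1$, for example,
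\[
S\le1.580+2.292+3.531+3.502+2.172+0.997+0.403+0.316<14.8 .
\]

For the comparison, the acoustic modes are treated as in reference \cite{SANBORN}, with equilibrium phonons and static RPA screening. With $x=q^2$, the deformation potential and piezoelectric rates sum to
\[
\frac1{\tau_{ac}(k)}=\frac{v_0}{8k^3}\int_0^{4k^2}\frac{(x+x_0)\,dx}{[1-4\pi e^2P(q,0)/\epsilon_0x]^2},\qquad
v_0=\frac{E_1^2k_BTm^*}{\pi\hbar^3c_l},\quad x_0=\frac{4\pi e^2P_{pe}^2c_l}{\epsilon_0E_1^2}.
\]
The bracket is at most $1+q_{TF}^2/x$, where $q_{TF}^2=(4\pi e^2/\epsilon_0k_BT)\,\partial n/\partial\eta$. With $x_1=q_{TF}^4/x_0$ we have $(x+x_0)(x+x_1)\ge(x+q_{TF}^2)^2$, so the integrand is at least $x^2/(x+x_1)$. The Schwarz inequality $(\int x\,dx)^2\le\int(x+x_1)\,dx\int x^2dx/(x+x_1)$ then gives $\tau_{ac}\le(1+x_1/2k^2)/v_0k$. Averaging with the weight $k^3(-\partial f^0/\partial E)\,dE/3\pi^2n$,
\begin{equation}
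\mu_{ac}\le\frac{e}{m^*}\,\frac{k_T^2\ln(1+e^\eta)+\frac12x_1/(1+e^{-\eta})}{3\pi^2n\,v_0}.\label{AC}
\end{equation}

\begin{table}[h]
\caption{Bounds on the mobilities limited by inelastic scattering, equation (\ref{BOUND}), and by acoustic phonons, equation (\ref{AC}), for GaAs at 77 K. Mobilities are in units of $10^5\,{\rm cm^2/V\,s}$. The quantities $\nu$ and $\partial\nu/\partial\eta$ are the standard Fermi integrals of order $\pm\frac12$.}
\begin{tabular}{ccccccc}
\hline\hline
$\eta$&$\nu$&$\partial\nu/\partial\eta$&$n\ (10^{17}{\rm cm}^{-3})$&$S$ at most&$\mu_{inel}$ at least&$\mu_{ac}$ at most\\
\hline
1&1.576&1.027&0.95&14.8&3.55&3.44\\
2&2.824&1.464&1.71&23.7&3.98&3.35\\
4&6.512&2.186&3.94&51.4&4.23&2.92\\
8&17.36&3.169&10.5&155&3.74&2.22\\
\hline\hline
\end{tabular}
\end{table}

Table I shows that acoustic scattering is the stronger mechanism at all four densities, although electron-electron scattering and mode coupling are fully included in $\mu_{inel}$. Reference \cite{SANBORN} found the opposite ordering at moderate doping. The margin in the first row is smaller than the effect of the uncertainty in $\gamma$, but it grows to about 70\% in the last row. The ordering also depends on the value of $E_1$, whereas the bound on $\mu_{inel}$ does not.

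\section{Conclusions}

The Boltzmann equation for electrons coupled to hybrid plasmon-phonon modes can be analyzed with Landau damping, phonon drag, and electron-electron scattering all retained. The mobility obeys the explicit bound (\ref{BOUND}) for all values of the parameters, which provides a check on numerical solutions of the model. For weak anharmonic damping the mobility is given by (\ref{STAR}) and (\ref{LAW}). In the latter regime it is set by the phonon lifetime and depends only logarithmically on the electron-phonon coupling.

The constant in the error term of (\ref{LAW}) has not been evaluated, so its accuracy for GaAs, where $L$ runs from about 6 to 13 in Table I, is not established. The table relies only on the inequalities. Nothing here bears on the discrepancy with experiment in heavily doped material \cite{SANBORN}, where impurity scattering dominates. Comparison with modulation doped structures would require confinement, nonparabolicity, and drag of the acoustic phonons \cite{PB} to be included.

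\appendix

\section{Sum rules for the hybrid modes}

The appendices use units $\hbar=k_BT=2m^*=1$, so that $E=k^2$, $y=q^2/4$, and $\omega_{LO}=z$. The imaginary part of the RPA dielectric function is
\begin{equation}
\IM\epsilon=\frac{1}{a_Bq^3}\int_{E_-}^{E_+}f^0(E)\,dE,\qquad
E_\pm=\frac{(\omega\pm q^2)^2}{4q^2}=y\pm\frac\omega2+\frac{\omega^2}{16y}.\label{IME}
\end{equation}
For a filled Fermi sphere the real part is
\[
\RE\epsilon=1+\frac{4k_F^2}{\pi a_Bq^3}\,[x_+F(x_+)-x_-F(x_-)],\qquad x_\pm=\frac{\omega\pm q^2}{2qk_F}.
\]
The Lindhard function $F$ equals $1-\sum_{j\ge1}x^{2j}/(4j^2-1)$ for $|x|\le1$ and $\sum_{j\ge1}x^{-2j}/(4j^2-1)$ for $|x|\ge1$. It is positive, and is bounded in the two ranges by $1-x^2/3$ and $1/2x^2$. Hence $|x|F\le\frac23$ and $x^2F\le\frac23$.

The function at finite temperature is the average over Fermi energies with weight $-\partial f^0/\partial E$ \cite{MALD}. Under this average $k_F^2$ becomes $\ln(1+e^\eta)$ and $k_F^3$ becomes $3\pi^2n$. Therefore, for $\omega\ge0$,
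\begin{equation}
\RE\epsilon\ge1-\theta y^{-3/2},\qquad
0\le\epsilon(q,0)-1\le\frac{32\pi n}{a_Bq^4}=\frac{\omega_p^2}{8y^2}.\label{REE}
\end{equation}

For $\omega$ in the open first quadrant, the spectral representation of $\epsilon$ gives $\IM\epsilon>0$, and hence $\IM D>0$. On the positive imaginary axis $\epsilon\ge1$ and $D>0$, and $-\omega^2D\to1$ at infinity. Thus $D$ is a Stieltjes function of $-\omega^2$ with total weight one. It is continuous on the real axis, so its spectral measure is $A\,d\omega$. With $s=\omega^2$ and $\xi=2\pi$, it follows that
\begin{equation}
\int A\,d\omega=1,\qquad\int\frac{A\,d\omega}{s}=\frac1{s_0},\qquad
\int\frac{A\,d\omega}{s+\xi^2}=\frac1{s_1+\xi^2},\label{MOM}
\end{equation}
where
\[
s_0=z^2\Bigl[1-\Delta+\frac{\Delta}{\epsilon(q,0)}\Bigr],\qquad
s_1=z^2\Bigl[1-\Delta+\frac{\Delta}{\epsilon(q,i\xi)}\Bigr]+\gamma\xi\le s_2\equiv z^2+\gamma\xi .
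\]

These three moments are used in the manner of Gauss-Radau quadrature. Let $p(s)$ be the quadratic that agrees with $(s+\xi^2)G(s)$ at $s=0$ and is tangent to it at $s_1$. The interpolation remainder is $s(s-s_1)^2/6$ times a third derivative, which is not positive. Since $p(0)=\xi^2$,
\[
\frac{G(s)}{s}\le\frac{p(s)}{s(s+\xi^2)}=\frac1s+c_1+\frac{c_2}{s+\xi^2}
\]
for some constants $c_1$ and $c_2$, with equality at $s_1$. Integrating with (\ref{MOM}),
\[
\int d\omega\,A\,\frac{G}{s}\le\frac1{s_0}+\frac{G(s_1)-1}{s_1}
\le\frac1{s_0}+\frac{G(s_2)-1}{s_2}
\le\frac{G(z^2)}{z^2}+\Bigl(\frac1{s_0}-\frac1{z^2}\Bigr)+\frac{\gamma\xi}{z^4}.
\]
The second step uses the convexity of $G$, and the third uses the fact that $G/s$ decreases. Because $s_0\ge z^2/\epsilon(q,0)$, the term in parentheses is at most $\Delta[\epsilon(q,0)-1]/z^2$. With (\ref{REE}), this proves (\ref{SPEC}).

Now take
\[
G_0(s)=\frac{\omega/2}{\sinh(\omega/2)}=\prod_{j\ge1}\Bigl(1+\frac{s}{4\pi^2j^2}\Bigr)^{-1}.
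\]
Multiplication by $s+4\pi^2$ cancels one factor, and products of completely monotone functions are completely monotone. Thus (\ref{SPEC}) applies to both $G_0^2$ and $G_0e^{-s/16y}$. Since $\cN=G_0^2/s$, the first inequality in (\ref{UVB}) follows. For the second, use $f^0\le e^{\eta-E}$ in (\ref{IME}), together with (\ref{REE}), to get
\[
y^{3/2}\cN\,\Gamma\le\frac{\Delta z^2e^{\eta}}{8a_B}\,\frac{e^{-y}}{(1-\theta y^{-3/2})^2}\,\frac{G_0\,e^{-s/16y}}{s}
\qquad(y^{3/2}>\theta).
\]
The first factor equals $2z\sinh(z/2)\,\cN_{LO}\Gamma_0$. Applying (\ref{SPEC}) gives the second inequality in (\ref{UVB}).

\section{Lower bound for electron-electron scattering}

Coercivity estimates for dynamically screened collision operators are known in kinetic theory \cite{STRAIN,LEB}. The one needed here must be uniform in the lattice parameters, and it has a short direct proof. Below, $c$ and $C$ denote positive constants independent of $\gamma$ and $\Delta$.

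By isotropy, $Q_{ee}[k_zu]$ is one third of the sum over the three components of ${\bf k}u$. At fixed $({\bf q},\omega)$, the part of $[{\bf k}u]$ transverse to ${\bf q}$ is ${\bf k}_\perp d_\omega(E)$, where $d_\omega(E)=u(E+\omega)-u(E)$ and $k_\perp^2=E-E_-$. Its average over the direction of ${\bf k}_\perp$ vanishes. The summed variance in (\ref{QEE}) is therefore at least
\[
\langle k_\perp^2d_\omega^2\rangle=\frac{1}{a_Bq^3\IM\epsilon}\int_{E_-}^\infty dE\,[f^0(E)-f^0(E+\omega)]\,(E-E_-)\,d_\omega^2 .
\]

Let $\Lambda=\max(4,2z)$, and keep only the region $\Lambda\le\omega\le5\Lambda$, $0\le q-\sqrt\omega\le1$. In this region $|\chi|\le\frac13$, $|\epsilon|\le C$, $\cN\IM\epsilon\ge c$, and $f^0(E)-f^0(E+\omega)\ge ce^{-E}$. Also $E_-\le(q-\sqrt\omega)^2$, so the $q$ integral of the positive part of $E-E_-$ is at least $\frac23\min(E^{3/2},E)$. Hence
\begin{equation}
Q_{ee}[k_zu]\ge c\int_\Lambda^{5\Lambda}d\omega\,|d_\omega|_\varrho^2,\qquad
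|u|_\varrho^2=\int_0^\infty dE\,\varrho\,u^2,\quad\varrho=e^{-E}\min(E^{3/2},E).\label{ONE}
\end{equation}
Note that $\|k_zu\|^2=(2\pi/3)|u|_\varrho^2$.

Let $u_0$ be the mean of $u$ over $[4\Lambda,5\Lambda]$, and put $\tilde u=u-u_0$. For $E\le3\Lambda$, the Schwarz inequality gives
\[
\tilde u(E)^2\le\frac1\Lambda\int_\Lambda^{5\Lambda}d\omega\,d_\omega(E)^2 .
\]
For $E\ge\Lambda$ and $\Lambda\le\omega\le2\Lambda$, we have $\varrho(E+\omega)/\varrho(E)\le3^{3/2}e^{-4}<\frac14$. Thus
\[
\int_{3\Lambda}^\infty dE\,\varrho\,\tilde u^2\le\tfrac14\,|\tilde u+d_\omega|_\varrho^2
\le\tfrac12|\tilde u|_\varrho^2+\tfrac12|d_\omega|_\varrho^2 .
\]
Averaging this over $\omega$ and adding the contribution of $E\le3\Lambda$ gives
\[
|\tilde u|_\varrho^2\le\frac3\Lambda\int_\Lambda^{5\Lambda}d\omega\,|d_\omega|_\varrho^2 .
\]
Finally, $(h,k_z)=0$ means that $u_0(k_z,k_z)=-(k_z\tilde u,k_z)$, so $|u_0|\le C|\tilde u|_\varrho$ and $|u|_\varrho\le C|\tilde u|_\varrho$. With (\ref{ONE}), this proves (\ref{COER}).

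\section{The limit of weak damping}

Write $X\asymp X'$ for $cX'\le X\le CX'$. Since $\Gamma_0\propto\Delta$, every sequence with $\gamma\to0$ and $\gamma/z\le\Delta<1$ has a subsequence of one of two kinds: (a) $L\to\infty$, or (b) $\Delta\asymp\gamma$. It is enough to treat these. Let $Q'$ be the part of $Q_{lat}$ with $q\ge q_0$ and with $\omega$ in $J=[z/2,2z]$. Constants may now depend on the cutoff $q_0$.

\subsection{The frequency integral}

The RPA function can be written as
\[
\epsilon=1+\frac{1}{\pi a_Bq^3}\Bigl[H\Bigl(\frac{\omega+q^2}{2q}\Bigr)-H\Bigl(\frac{\omega-q^2}{2q}\Bigr)\Bigr],\qquad
H(x)=\int_{-\infty}^\infty dk\,\frac{\ln(1+e^{\eta-k^2})}{x-k+i0}.
\]
The numerator is smooth and rapidly decreasing, so $(1+|x|)H$ and $H'$ are bounded. Thus $|\epsilon-1|\le Cq^{-3}$ and $|\partial_\omega\epsilon|\le Cq^{-4}$ everywhere, and $|\epsilon-1|\le Cq^{-4}$ on $J$ for $q\ge q_0$. For $q\ge q_0$ and $\omega\ge0$, $\epsilon$ has no zero and tends to unity at infinity, so $|1/\epsilon|\le C$. We may therefore assume that for $q\ge q_0$,
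\begin{equation}
\Delta\,|1/\epsilon-1|\le\tfrac14,\qquad\Delta\,z\,|\partial_\omega(1/\epsilon)|\le\tfrac12 .\label{COND}
\end{equation}
In case (a) this is arranged by fixing a large $q_0$, chosen also so that $q_0^2\ge8z+4$. In case (b) it holds eventually for every fixed $q_0>0$.

Equation (\ref{IME}) gives, for $q\ge q_0$,
\begin{equation}
\Gamma_q\asymp\Delta\,y^{-3/2}e^{-y},\qquad
\Gamma_q=\Gamma_0\,y^{-3/2}e^{-y}\,[1+O(1/y)].\label{GAM}
\end{equation}
It also gives $|\partial_\omega\ln\Gamma|\le C$ on $J$, because $\partial_\omega E_\pm$ is bounded there and $f^0(E_-)\le e^\omega f^0(E_+)$. The function $\Phi(\omega)=\cN\gamma\Gamma/(\gamma+\Gamma)$ consequently satisfies $|\Phi(\omega)-\Phi(z)|\le C\,\Phi(z)\,|\omega-z|$ on $J$.

Let $R=\RE D^{-1}=z^2-\omega^2+\Delta z^2\RE(1/\epsilon-1)$, and let $w=\gamma+\Gamma_q$. By (\ref{COND}), $\partial_\omega R\le-z/2$ on $J$, and $R$ has one zero there, at $\omega_q=z+O(\Delta q^{-4})$. Hence $A\le Cw/[(\omega-\omega_q)^2+w^2]$ on $J$, and
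\[
\int_Jd\omega\,A\,|\omega-z|\le C(\Delta q^{-4}+\sqrt w).
\]

Outside $J$, (\ref{COND}) gives $|R|\ge\frac12\max(z^2,\omega^2)$. The weight of $A$ outside $J$ is then at most
\[
C\gamma+C\Delta\int_0^\infty d\omega\,\frac{\omega\IM\epsilon}{(1+\omega)^4}\le C(\gamma+\Delta q^{-4}).
\]
Here $E_-\ge q^2/16$ was used for $\omega<q^2/2$, and the $f$-sum rule for larger $\omega$. The contribution to $I$ from outside $J$ is $(2\gamma/\pi)\int d\omega\,\cN\,\Gamma\omega^2|D|^2$. Using $f^0\le e^{\eta-E}$ in (\ref{IME}), this is at most $C\gamma\Gamma_q\le Cw\,\Phi(z)$.

Combining these estimates with $\int A\,d\omega=1$ and (\ref{GAM}),
\begin{equation}
I(q)=\cN_{LO}\,\frac{\gamma\Gamma_q}{\gamma+\Gamma_q}\,\Bigl[1+O\bigl(\sqrt\gamma+\sqrt\Delta\,q^{-4}\bigr)\Bigr],\qquad q\ge q_0 .\label{IQ}
\end{equation}
The same formula holds for the part of $I$ that comes from $J$. By (\ref{UVB}), the wave vectors $q<q_0$ contribute at most $C_0\gamma(q_0+q_0^5)$ to $1/\tau_0$, with $C_0$ independent of $q_0$. The same is evidently true of $1/\tau_*$.

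\subsection{The cross term}

Return to the sum over individual transitions in $Q'(k_z,h)$, and hold fixed the wave vector ${\bf k}$ that appears in $h$. It may be the initial or the final state. In either case $d^3q=\pi q\,dq\,d\omega/k$ after the azimuthal integration, $q\le2\sqrt{k^2+2z}$, and the occupation factors are at most $Ce^{-k^2}$. By (\ref{WLAT}) and (\ref{IDENT}), the transition rate is at most $Cq^{-2}\Delta A\gamma/w$. Also $|[k_z]|\le q$. Integrating over $\omega$ gives
\[
|Q'(k_z,h)|\le C\int d^3k\,e^{-k^2}|h|\,\Sigma(k),\qquad
\Sigma(k)=\frac\Delta k\int_{q_0}^{2\sqrt{k^2+2z}}\frac{\gamma\,dq}{\gamma+\Gamma_q},
\]
with $\Sigma=0$ if the range is empty. By the Schwarz inequality we may take
\begin{equation}
M=C\int d^3k\,e^{-k^2}\max(1,k)\,\Sigma^2 .\label{M}
\end{equation}

In case (b), $\Sigma\le2\Delta\sqrt{k^2+2z}/k$, so $M=O(\gamma^2)$, whereas $1/\tau_*\asymp\gamma$. Insert (\ref{IQ}) in (\ref{TWO}), let $\gamma\to0$, and then let $q_0\to0$. This proves (\ref{STAR}) for case (b).

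In case (a), $\gamma=\Gamma_0Y^{-3/2}e^{-Y}$, and (\ref{GAM}) gives
\[
\frac{\gamma}{\gamma+\Gamma_q}\le C\min\bigl[1,(y/Y)^{3/2}e^{y-Y}\bigr].
\]
Since $dq=dy/\sqrt y$, it follows that $\Sigma\le C\Delta\,k^{-1}Y^{-1/2}\ln(1+e^{k^2-Y})$. The choice of $q_0$ makes $\Sigma$ vanish for $k<1$. Therefore
\begin{equation}
M\le\frac{C\Delta^2e^{-Y}}{Y}\int_{-\infty}^\infty dt\,e^{-t}\ln^2(1+e^t)\le C\Delta\,\gamma\,Y^{1/2}.\label{MA}
\end{equation}

\subsection{The wave vector integral}

It remains to evaluate $\tau_*$ in case (a). Put $t=y-Y$. For $y\ge Y/2$, (\ref{GAM}) gives $\gamma/\Gamma_q=e^{t+r}$ with $|r|\le C(1+|t|)/Y$. For large $Y$, $\Gamma_q/(\gamma+\Gamma_q)$ then differs from $1/(1+e^t)$ by at most $C(1+|t|)e^{-|t|/2}/Y$. For $q_0^2/4\le y\le Y/2$, both functions equal $1+O(e^{-Y/2})$. Smaller $y$ contribute $O(1)$ to the integral. The Sommerfeld expansion now gives
\begin{equation}
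\int_0^\infty dy\,y^{3/2}\frac{\Gamma_q}{\gamma+\Gamma_q}=\frac25\,Y^{5/2}+O(Y^{1/2}).\label{SOM}
\end{equation}
The error term in (\ref{IQ}) changes this integral by $O(Y^{1/2})$, since $\sqrt\gamma$ is exponentially small in $Y$. By (\ref{MA}), both sides of (\ref{TWO}) are thus equal to $\frac25K\gamma Y^{5/2}[1+O(Y^{-2})]$. Since $Y/L\to1$, this proves (\ref{LAW}), and also (\ref{STAR}) for case (a).

Finally, $U=y^{3/2}[1+O(y^{-2}+\gamma)]$, and $U/V=e^{t+r}$ with the same bound on $r$. The argument leading to (\ref{SOM}) therefore gives $S=\frac25Y^{5/2}+O(Y^{1/2})$, so the bound (\ref{BOUND}) is attained in this limit.

\end{document}
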